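\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}_2}
\def\RP{{\mathbb R}P}
\def\Sq{{\rm Sq}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Vector fields and Stiefel--Whitney classes]
{Vector fields on manifolds with vanishing Stiefel--Whitney classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Thomas conjectured in 1969 that a closed manifold of odd dimension $n$ with
$w_1=\dots=w_k=0$ has $k$ independent vector fields whenever $S^n$ does.
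Yoshida found counterexamples. We show that the conclusion holds for every $k$,
in all dimensions outside a set of arbitrarily small density, once enough
Stiefel--Whitney classes vanish. Explicit bounds are given when $n+1$ is
divisible by a large power of $2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, smooth $n$-manifold and $\xi$ is an
$n$-dimensional real vector bundle on $M$. We write $\Span M$ for the largest
number of linearly independent sections of the tangent bundle $\tau M$.
As in \cite{H}, a bundle or a manifold is called \emph{$a$-orientable} if its
Stiefel--Whitney classes $w_i$ vanish for $0<i<2^a$. Non-zero Stiefel--Whitney
classes bound the span from above. We ask whether their vanishing bounds it from
below.

Thomas \cite[Conjecture 5]{T} proposed that $\Span M\ge k$ whenever $n$ is odd,
$k\le\Span S^n$ and $w_1(M)=\dots=w_k(M)=0$. Yoshida \cite{Y} disproved this.
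His examples include $S^1\times{\mathbb C}P^q$ with $q=2^{4d+2}-1$, $d\ge1$,
whose total Stiefel--Whitney class is $1$. This left open whether any form of
the conjecture holds for general $k$.

Two cases are classical. Orientable manifolds of dimension $3$ mod $4$ have
three independent vector fields \cite{AD,D}, and spin manifolds of dimension $7$
mod $8$ have four (\cite{R}, and \cite{CCS} for $n=7$). Results on more vector
fields, such as \cite{N} and \cite{BK}, assume that $M$ is highly connected or
stably parallelizable, while \cite{BDS} deals with the top obstruction to at
most seven fields. Hoekzema \cite{H} proved that an $a$-orientable manifold has
even Euler characteristic unless $2^{a+1}$ divides $n$. We know of no earlier
condition on Stiefel--Whitney classes and dimension alone that produces five
vector fields.

The method comes from \v Cadek, Crabb and Sala\v c \cite[Section 6]{CCS}, who
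build on Atiyah and Dupont. They show that an obstruction vanishes by lifting it
to a $\Z/2$-equivariant Euler class in a $KO$-group that is zero for dimensional
reasons. Here the Euler class is taken in stable cohomotopy, and the vanishing
group is a Tor group over the Steenrod algebra. Each use of the vanishing raises
the Adams filtration of the obstruction by one, and after finitely many uses the
obstruction is zero. The algebra draws on the work of Lin, Davis, Mahowald and
Adams \cite{LDMA}, Carlsson \cite{Ca}, and Lannes and Zarati \cite{LZ} on the
Segal conjecture.

The main result needs no assumption on the homotopy groups or the integral
characteristic classes of $M$.

\begin{thm}\label{main}
Let $k\ge1$, and let $\nu$ be a $2$-adic integer other than $0,1,2,\dots$.
There is an integer $a\ge1$ such that the following hold whenever
$n\equiv\nu\pmod{2^a}$ and both $M$ and $\xi$ are $a$-orientable.
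\begin{enumerate}
\item[(i)] The bundle $\xi$ is stably isomorphic to a bundle of dimension $n-k$.
\item[(ii)] If $n$ is odd and $k\le\Span S^n$, then $\xi$ has $k$ linearly
independent sections.
\item[(iii)] If $n$ is even and the Euler class $e(\xi)$ is zero, then $\xi$ has
$k$ linearly independent sections.
\end{enumerate}
\end{thm}

No non-negative integer $\nu$ can be admitted for all $k$, as one sees by taking
$n=\nu<k$. The case $\nu=-1$ gives, for every $k$, a theorem of the type proved
by Dupont for $k=3$ and Randall for $k=4$. Letting $\nu$ vary, we obtain a
corrected form of the conjecture.

\begin{cor}\label{thomas}
For every $k\ge1$ and $\epsilon>0$ there are an integer $a$ and a set of at most
$\epsilon2^a$ exceptional residues mod $2^a$ with the following property. If $n$
is odd and not exceptional, $k\le\Span S^n$, and $w_i(M)=0$ for $0<i<2^a$, then
$\Span M\ge k$.
\end{cor}

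Yoshida's examples show that exceptional dimensions do occur.

\begin{proof}
Let $U_a\subseteq\Z_2$ be the set of $\nu$ for which $a$ has the property in
Theorem \ref{main}. It is a union of residue classes mod $2^a$, and
$U_a\subseteq U_{a+1}$. The union of the $U_a$ has countable complement, so the
Haar measure of $U_a$ tends to $1$.
\end{proof}

\begin{cor}
Given $r\ge1$ and $\nu$ as in Theorem \ref{main}, there is an $a$ such that every
$a$-orientable closed manifold of dimension $n\equiv\nu\pmod{2^a}$ has signature
divisible by $2^r$.
\end{cor}

\begin{proof}
We may assume that $4$ divides $n$. Choose $k$ so large that $k$ independent
vector fields force the signature to be divisible by $2^r$
\cite[Chapter IV, \S2]{LM}, and take $a$ from Theorem \ref{main}. By (i),
$w_n(M)=0$, so the Euler characteristic is even. It can be made zero by
connected sums with $S^1\times S^{n-1}$ or $S^2\times S^{n-2}$. These preserve
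the signature and $a$-orientability, and (iii) applies.
\end{proof}

The proof of Theorem \ref{main} gives no estimate for $a$, except for the very
large one in Remark \ref{tower} when $\nu=-1$. A further hypothesis on a low
skeleton gives a linear estimate.

\begin{thm}\label{explicit}
Let $m\ge2$ be even and put $a=3m/2$. Suppose that $2^a$ divides $n+1$, and that
$\tau M$ and $\xi$ are $a$-orientable and stably trivial on the $m$-skeleton of
$M$. Then $\xi$ has $m$ linearly independent sections.
\end{thm}

\begin{cor}\label{three}
Let $k$ be even. If $3k\le\Span S^n$ and $\tau M$ is stably trivial on the
$3k$-skeleton of $M$, then $\Span M\ge k$.
\end{cor}

\begin{proof}
Let $\phi(j)$ count the integers $i\equiv0,1,2,4\pmod 8$ with $0<i\le j$. Then
$2^{\phi(3k)}$ divides $n+1$ by Adams \cite{A1}, and $M$ is
$\phi(3k)$-orientable by Stong \cite{St}; see also \cite{H}. Finally
$\phi(3k)\ge3k/2$, because $3k$ is even.
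\end{proof}

Spheres show that the exponent $3m/2$ in the divisibility condition cannot be
lowered below $\phi(m)\ge m/2$. We have not decided whether $3k$ can be replaced
by $k$ in Corollary \ref{three}.

\section{The Euler class and the Adams filtration}

This section collects the known results that we use. Cohomology has coefficients
in $\F$ unless stated otherwise. The Steenrod algebra is $A$, and $A_r$ is the
finite subalgebra generated by the $\Sq^i$ with $i\le2^r$. For $A$-modules $E$
and $E'$ we write
$$
\Tor_{s,t}(E)=\Tor^A_{s,t}(\F,E),\qquad
\Ext^{s,t}(E,E')=\Ext^s_A(E,\Sigma^tE').
$$
The dual of $\Tor_{s,t}(E)$ is $\Ext^{s,t}(E,\F)$. If $E$ is zero in degrees
below $b$, it has a free resolution whose $s$th term is zero in degrees below
$b+s$. In particular, dividing by the submodule $E^{\ge2}$ of elements of degree
at least $2$ gives
\begin{equation}\label{trunc}
\Tor_{s,s}(E)\cong\Tor_{s,s}(E/E^{\ge2}).
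\end{equation}

Let $H$ be the Hopf line bundle on real projective space, and put $u=w_1(H)$.
For a vector bundle $\alpha$ on $M$ and $m\ge1$, let $Z_m$ be the
Spanier--Whitehead dual of the Thom spectrum
$(M\times\RP^{m-1})^{-H\otimes\alpha}$. Give $\alpha$ the involution $-1$ and
restrict its equivariant stable cohomotopy Euler class to $M\times S^{m-1}$,
where $S^{m-1}$ has the antipodal action. The result is the Euler class of
$H\otimes\alpha$, an element
$$
\gamma_m\in\pi_0(Z_m).
$$
For $m'\ge m$, the restriction map $Z_{m'}\to Z_m$ sends $\gamma_{m'}$ to
$\gamma_m$. In the metastable range $\gamma_m$ is a complete obstruction
\cite{CS,Cr,K}. We need the following case.

\begin{prop}\label{euler}
If $\dim\alpha\ge n>2m$ and $\gamma_m=0$, then $\alpha$ has $m$ linearly
independent sections.
\end{prop}

We shall prove vanishing by means of the mod $2$ Adams spectral sequence. By
naturality, a map that induces zero on $E_2^{s,s}$ sends elements of $\pi_0$ of
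filtration at least $s$ to elements of filtration at least $s+1$.

\begin{prop}\label{line}
Let $m$ be even and let $Z$ be a finite spectrum with $H_*(Z;\Z[1/2])=0$.
Suppose that $H^*(Z)$ is free over $A_0$ and zero in degrees below $1-m$. Then
an element of $\pi_0(Z)$ of Adams filtration greater than $m/2$ is zero.
\end{prop}

\begin{proof}
Adams' vanishing theorem \cite[Theorem 2.1]{A2} gives $E_2^{s,t}=0$ for
$t<(1-m)+3s-2$. Thus $E_2^{s,s}=0$ for $s>m/2$. The group $\pi_0(Z)$ is a finite
$2$-group, so its Adams filtration ends in zero.
\end{proof}

An $A$-module is \emph{unstable} if $\Sq^ix=0$ whenever $i>|x|$. Our reference
for these modules is \cite{Sch}. The operation $\Sq_0x=\Sq^{|x|}x$ is zero on the
suspension of an unstable module. It is injective on $\F[u]$, which therefore
receives no non-zero map from such a suspension. Moreover, $\F[u]$ is injective
in the category of unstable modules \cite{Ca,Mi}.

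Lannes and Zarati \cite{LZ} proved that, for unstable $K$, the $s$th derived
functor of destabilization takes $\Sigma^{1-s}K$ to $\Sigma R_sK$, where $R_sK$
is again unstable. This has the following immediate consequence.

\begin{prop}\label{lz}
If $K$ is unstable and $I$ is an injective unstable module, then
$$
\Ext^{s,s}(\Sigma K,I)\cong\Hom_A(\Sigma R_sK,I),
$$
naturally in $I$. In particular $\Ext^{s,s}(\Sigma K,\F[u])=0$ for all $s\ge0$.
\end{prop}

\section{Vector bundles on $a$-orientable manifolds}

For $\nu\in\Z_2$, let $Q_\nu$ have a basis $e_j$, $j\in\Z$, with $|e_j|=j$ and
$$
\Sq^ie_j=\binom{\nu-1+j}{i}e_{i+j}.
$$
If $\nu$ is an ordinary integer, then $Q_\nu=\Sigma^{1-\nu}P$, where
$P=\F[u,u^{-1}]$. The operations $\Sq^i$ with $i<2^b$ depend only on $\nu$ mod
$2^b$. Hence the Adem relations hold in $Q_\nu$ for every $\nu$. The next
theorem replaces the vanishing of equivariant $KO$-groups in \cite{CCS}. Its
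proof is postponed to Section 5.

\begin{thm}\label{vanish}
If $\nu\in\Z_2$ is not a non-negative integer, then
$\Tor_{s,s}(K\otimes Q_\nu)=0$ for every unstable module $K$ and every $s\ge0$.
\end{thm}

Fix such a $\nu$ and an integer $c\ge0$. Let $W$ be the quotient of $Q_\nu$ by
the span of the $e_j$ with $j>c$. It is the union of the finite submodules
$$
W_m=\langle e_j\mid c-m<j\le c\rangle .
$$

\begin{prop}\label{uniform}
Suppose that $c\ge1$. Given $m$ and $s$, the map
$$
\Tor_{s,s}(K\otimes W_m)\to\Tor_{s,s}(K\otimes W_{m'})
$$
is zero for all sufficiently large $m'$, with a bound independent of the
unstable module $K$.
\end{prop}

\begin{proof}
The kernel of $K\otimes Q_\nu\to K\otimes W$ lies in degrees at least $2$. So
$\Tor_{s,s}(K\otimes W)=0$ by (\ref{trunc}) and Theorem \ref{vanish}.

Compute Tor with the bar complex. In internal degree $s$, each term of the
complex for $K\otimes W_m$ is a finite sum of homogeneous components of $K$. It
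therefore commutes with products of unstable modules.

It suffices to find one suitable $m'$. Suppose there is none. Then for each
$m'>m$ there are an unstable module $K_{m'}$ and a cycle $z_{m'}$ for
$K_{m'}\otimes W_m$ that does not bound for $K_{m'}\otimes W_{m'}$. These
define a cycle $z$ for $K\otimes W_m$, where $K=\prod K_{m'}$. Now $z$ bounds
for $K\otimes W$, and hence for $K\otimes W_{m''}$ with some $m''>m$. Projection
to the factor $K_{m''}$ gives a contradiction.
\end{proof}

The modules $W_m$ are related to the Euler class as follows.

\begin{prop}\label{cohom}
Let $M$ and $\xi$ be $a$-orientable, with $a\ge1$ and $n\equiv\nu\pmod{2^a}$.
Form $Z_m$ from $\alpha=\xi\oplus\R^c$, and put $K=H^*(M)$.
\begin{enumerate}
\item[(i)] For $m<2^a$ there are isomorphisms
$$
\Tor_{s,s}(H^*Z_m)\cong\Tor_{s,s}(K\otimes W_m),
$$
under which the restriction maps correspond to the inclusions
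$W_m\subseteq W_{m'}$.
\item[(ii)] If $n+c$ is odd and $m$ is even, then $Z_m$ satisfies the hypotheses
of Proposition \ref{line}.
\end{enumerate}
\end{prop}

\begin{proof}
By Atiyah duality, $Z_m$ is the Thom spectrum of the virtual bundle
$$
H\otimes\alpha-\tau M-mH+\R
$$
over $M\times\RP^{m-1}$. Its Thom class $U_m$ has degree $c-m+1$, and
$$
\Sq\,U_m=\Bigl(\sum_iw_i(\xi)(1+u)^{n+c-i}\Bigr)w(M)^{-1}(1+u)^{-m}\,U_m .
$$
In degrees below $2^a$ the coefficient of $U_m$ is $(1+u)^{\nu+c-m}$. Hence the
linear isomorphism
$$
H^*Z_m\to K\otimes W_m,\qquad x\,u^iU_m\mapsto x\otimes e_{c-m+1+i},
$$
commutes with $\Sq^j$ for $j<2^a$. The restriction $Z_{m'}\to Z_m$ is the
Pontryagin--Thom collapse. It takes $x\,u^iU_m$ to $x\,u^{i+m'-m}U_{m'}$, and so
corresponds to the inclusion of $W_m$ in $W_{m'}$.

Both modules are zero in degrees below $1-m$. After division by the elements of
degree at least $2$, only the $\Sq^j$ with $j\le m$ can act non-trivially. For
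$m<2^a$ the two quotients are therefore isomorphic $A$-modules, and (i) follows
from (\ref{trunc}).

In (ii), $\Sq^1$ takes $u^iU_m$ to $u^{i+1}U_m$ for $i=0,2,\dots,m-2$. So $W_m$
and $H^*Z_m$ are free over $A_0$. The virtual bundle has $w_1=u$, and
$\RP^{m-1}$ has no homology with non-trivially twisted $\Z[1/2]$-coefficients
when $m$ is even. Thus $H_*(Z_m;\Z[1/2])=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $c\in\{1,2\}$ with $\nu+c$ odd, and an even integer $m\ge k+2$. Put
$r=m/2+1$. By Proposition \ref{uniform} there are integers
$$
m=m_0<m_1<\dots<m_r
$$
such that each inclusion $W_{m_i}\subseteq W_{m_{i+1}}$ induces zero on
$\Tor_{s,s}(K\otimes-)$, for all $s<r$ and all unstable $K$. They depend only
on $k$ and $\nu$. Choose $a$ so that $2^a>m_r$ and the least non-negative
residue of $\nu$ mod $2^a$ exceeds $2m$. This is possible because $\nu$ is not a
non-negative integer.

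Let $M$ and $\xi$ be as in the theorem; then $n>2m$. By Proposition
\ref{cohom}(i), each map in
$$
Z_{m_r}\to Z_{m_{r-1}}\to\dots\to Z_{m_0}
$$
induces zero on $E_2^{s,s}$ for $s<r$. Since $\gamma_m$ is the image of
$\gamma_{m_r}$, it has Adams filtration at least $r$. So $\gamma_m=0$ by
Propositions \ref{cohom}(ii) and \ref{line}. By Proposition \ref{euler}, the
bundle $\xi\oplus\R^c$ has $m\ge k+c$ independent sections. Thus $\xi$ is stably
isomorphic to $\zeta\oplus\R^k$ for some $\zeta$ of dimension $n-k$, which
proves (i).

Part (ii) now follows from Proposition \ref{odd} in the Appendix. For (iii),
recall that stably isomorphic oriented $n$-dimensional bundles on an oriented
manifold of even dimension $n$ are isomorphic if their Euler classes agree
\cite[Theorem 7.1]{CCS}. The Euler classes of $\xi$ and $\zeta\oplus\R^k$ are
both zero.
\end{proof}

\section{Dimensions congruent to $-1$}

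To obtain explicit bounds we replace Proposition \ref{uniform} by an argument
with Brown--Gitler modules. These are injective unstable modules $J(q)$, and
Miller \cite{Mi} showed that $J(q)$ is the part of weight $q$ in
$$
\F[x_0,x_1,\dots],\qquad \Sq\,x_i=x_i+x_{i-1}^2,\quad x_{-1}=0,
$$
where $x_i$ has degree $1$ and weight $2^i$. The substitution
$x_i\mapsto x_{i-1}$ defines an $A$-linear map $V:J(2q)\to J(q)$. Taking the
part of weight $q$ in $(\sum x_i)^d$ as the image of $u^d$ defines an $A$-linear
map
$$
\theta_q:\tilde H^*(\RP^q)\to J(q).
$$
One has $V\theta_{2q}(u^d)=\theta_q(u^d)$, where the right side is zero for
$d>q$.

The dual Brown--Gitler spectra $T(q)$ have the following properties
\cite{BG,G,L}. The cohomology of $T(q)$ is $J(q)$, and $T(q)$ is a retract of a
suspension spectrum. If $Y$ is any such retract, then every $A$-linear map
$H^*Y\to J(q)$ is induced by a map $T(q)\to Y$. These statements are understood
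$2$-adically. So we can choose maps $v:T(q)\to T(2q)$ and $T(q)\to\RP^q$
inducing $V$ and $\theta_q$.

The next two lemmas adapt ideas from \cite{Ca} and \cite{GLM}. In particular,
the retraction used in the second is Carlsson's.

\begin{lem}\label{V}
For unstable $K$, the map $V$ induces zero on $\Ext^{s,s}(\Sigma K,-)$ for all
$s\ge0$.
\end{lem}

\begin{proof}
For $y\in J(2q)$ we have $\Sq_0y=(Vy)^2$. If $y$ is in the image of a map from
$\Sigma R_sK$, then $\Sq_0y=0$, and so $Vy=0$. Apply Proposition \ref{lz}.
\end{proof}

\begin{lem}\label{kappa}
Let $m\ge2$ be even and put $q=2^{m-1}$. There is a stable map
$\kappa:\RP^m\to T(q)$ with $\kappa^*\theta_q(u^d)=u^d$ for $1\le d\le m$.
\end{lem}

\begin{proof}
Let $T_\infty$ be the telescope of $T(q)\to T(2q)\to\cdots$. Its cohomology $C$
is the part of weight $q$ in $\F[x_i\mid i\in\Z]$, and the projection
$C\to J(q)$ puts $x_i=0$ for $i<0$. A monomial of weight $q$ whose lowest
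variable is $x_i$ has degree at least $m-i$. So $C$ is of finite type, and the
surjection $C\to J(q)$ is bijective in degrees at most $m$. Hence every map
$\RP^m\to T_\infty$ factors through $T(q)$.

The substitution $x_i\mapsto u$ defines an $A$-linear map
$\rho:C\to\tilde H^*(\RP^\infty)$. In the Adams spectral sequence for
$[\RP^\infty,T_\infty]$, the differentials on $\rho$ lie in subquotients of
$$
\Ext^{s,s-1}(C,\tilde H^*(\RP^\infty))
=\Ext^{s,s}(\Sigma C,\tilde H^*(\RP^\infty)).
$$
These groups vanish by Proposition \ref{lz}. The restriction of $\rho$ is
therefore a permanent cycle in the convergent spectral sequence for
$[\RP^m,T_\infty]$. It is realized by a map, which factors through
$\kappa:\RP^m\to T(q)$.

For $d\le m$ we get $\kappa^*\theta_q(u^d)=c_du^d$, where $c_d$ counts the
$d$-tuples of integers with $2^{i_1}+\dots+2^{i_d}=q$. If $d$ is a sum of $d'$
distinct powers $2^b$, then
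$$
\Bigl(\sum_ix_i\Bigr)^d=\prod_b\sum_ix_i^{2^b}.
$$
Counting the terms of weight $q$ on each side gives $c_d\equiv c_{d'}\pmod2$.
Since $d'<d$ for $d\ge2$, and $c_1=1$, every $c_d$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Put $N=2^a$ and $B=\RP^{N-1}$, and form $Z_m$ and $Z_N$ from $\alpha=\xi$. As
$n\ge N-1>2m$, it is enough to prove that $\gamma_m=0$. We first convert this
into a question about a stable map from $\RP^N$.

Consider the virtual bundle of dimension zero
$$
\beta=H\otimes(\xi\oplus\R)-\tau M-\R
$$
on $M\times B$. Let $X$ be its Thom spectrum, and for $b\in B$ let $Y_b$ be the
Thom spectrum of its restriction to $M\times\{b\}$. By Atiyah duality for $M$,
the spectrum $Z_N$ consists of the sections over $B$ of the bundle of spectra
with fibres $Y_b\wedge S^{\R-H_b}$. Likewise $Z_m$ consists of the sections over
$\RP^{m-1}$. The Thom space of $H$ over $\RP^{j-1}$ is $\RP^j$. So the
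inclusions $Y_b\to X$ give homomorphisms
$$
\pi_0(Z_N)\to[\RP^N,\Sigma X],\qquad \pi_0(Z_m)\to[\RP^m,\Sigma X],
$$
compatible with restriction. Let $z:\RP^N\to\Sigma X$ be the image of
$\gamma_N$.

We claim that the second homomorphism is injective. The $m$-skeleton of
$M\times B$ lies in $M^{(m)}\times\RP^m$. There $\beta$ is stably $(n+1)(H-\R)$,
which is trivial because $2^{\phi(m)}$ divides $n+1$. A trivialization identifies
the $m$-skeleton of $X$ with $\Sigma^\infty(M\times B)^{(m)}_+$. Project this to
$\Sigma^\infty M_+$ and then to the Postnikov section
$X'=\tau_{\le m-1}\Sigma^\infty M_+$. The resulting map extends over $X$. Each
composite $Y_b\to X\to X'$ is an isomorphism on $\pi_i$ for $i\le m-1$, so its
fibre is $(m-1)$-connected. Sections of a bundle of such spectra over
$\RP^{m-1}$ have $\pi_0=0$. Thus $\pi_0(Z_m)$ injects into $[\RP^m,\Sigma X']$,
and the claim follows. It remains to show that $z$ is null on $\RP^m$.

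In degrees below $N$ we have $w(\beta)=(1+u)^{n+1}=1$. Hence
$K=H^*X/H^{\ge N}X$ is isomorphic to a quotient of $H^*(M\times B)$, and is
unstable. For $q\le N$ the module $J(q)$ is zero in degrees above $N$. So
$\Ext^{s,s}(\Sigma H^{\ge N}X,J(q))=0$, and
$$
\Ext^{s,s}(\Sigma K,J(q))\to\Ext^{s,s}(\Sigma H^*X,J(q))
$$
is onto. By Lemma \ref{V}, composition with $v:T(q)\to T(2q)$ therefore raises
the Adams filtration of maps to $\Sigma X$, provided that $2q\le N$.

Now consider the composite
$$
f:\RP^m\xrightarrow{\ \kappa\ }T(2^{m-1})\xrightarrow{\ v\ }\cdots
\xrightarrow{\ v\ }T(2^a)\longrightarrow\RP^N .
$$
It contains $a-(m-1)=m/2+1$ maps $v$. Thus $zf$ has Adams filtration greater
than $m/2$. The spectrum $\Sigma X\wedge D(\RP^m)$, where $D$ denotes the dual,
satisfies the hypotheses of Proposition \ref{line}. So $zf=0$.

By cellular approximation, $f$ is a stable self-map of $\RP^m$ followed by the
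inclusion. This self-map induces the identity in cohomology, by Lemma
\ref{kappa}. It is therefore an equivalence, since $m$ is even. Hence $z$ is
null on $\RP^m$.
\end{proof}

\begin{remark}\label{tower}
The same lemmas make Theorem \ref{main} effective for $\nu=-1$. Take $c=0$, so
that $\Tor_{s,s}(K\otimes W_m)$ has dual
$\Ext^{s,s}(\Sigma K,\tilde H^*(\RP^m))$. For even $m$, the restriction
$\tilde H^*(\RP^{2^m})\to\tilde H^*(\RP^m)$ equals $\kappa^*V\theta_{2^m}$, and
so induces zero on these groups. In the proof of Theorem \ref{main} we may then
use any even $m_0\ge k$ and put $m_{i+1}=2^{m_i}$. Any $a$ with $2^a>m_r$, where
$r=m_0/2+1$, will do.
\end{remark}

\section{Unstable modules and the modules $Q_\nu$}

We now prove Theorem \ref{vanish}. For negative integers it is a reformulation
of Proposition \ref{lz}. For the other values of $\nu$ we prove that all the
Tor groups vanish.

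\begin{proof}[Proof of Theorem \ref{vanish} for $\nu\in\Z$, $\nu<0$]
The residue pairing identifies the dual of $P$ with $\Sigma P$, and so the dual
of $Q_\nu$ with $\Sigma^\nu P$. Hence $\Tor_{s,s}(K\otimes Q_\nu)$ has dual
$$
\Ext^{s,s}(K,\Sigma^\nu P)=\Ext^{s,s}(\Sigma K',P),
$$
where $K'=\Sigma^{-\nu-1}K$ is unstable. The group
$\Ext^{s,s}(\Sigma K',\F[u])$ is zero by Proposition \ref{lz}. The group
$\Ext^{s,s}(\Sigma K',P/\F[u])$ is zero because $\Sigma K'$ lies in positive
degrees and $P/\F[u]$ in negative degrees. The result follows by exactness.
\end{proof}

From now on $\nu\notin\Z$. The point of the next lemma is that the binary digits
of $\nu$ change value infinitely often.

\begin{lem}\label{digits}
Given $s\ge0$ and $t\in\Z$, there is a $j$ such that
$\Tor_{s,t}(E\otimes Q_\nu)=0$ for every $A$-module $E$ concentrated in degrees
divisible by $2^j$.
\end{lem}

\begin{proof}
Let $S$ be the set of sums of $s$ differences $y-y'$ with
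$y,y'\in\{0,1,2,4,8,\dots\}$. The latter set is compact in $\Z_2$, so $S$ is
compact too. As $S\subseteq\Z$, we have $t+\nu\notin S$. Choose $j\ge1$ with
\begin{equation}\label{choice}
t+\nu\notin S+2^j\Z_2 .
\end{equation}

Fix $r\ge j$, and let $F_l\subseteq P$ be the $A_r$-submodule generated by the
$u^i$ with $i<l$. By \cite[Lemma 1.3]{LDMA} there is an isomorphism of
$A$-modules
$$
A\otimes_{A_r}(P/F_l)\cong\bigoplus_i\Sigma^i(A\otimes_{A_{r-1}}\F),
$$
the sum being over $i\ge l$ with $i\equiv-1\pmod{2^{r+1}}$. Since $A_r$ is
finite, $F_l$ contributes nothing to Tor over $A_r$ in a given bidegree once $l$
is sufficiently negative. By change of rings,
$$
\Tor^{A_r}_s(\F,P)\cong\bigoplus_{i\equiv-1\ (2^{r+1})}
\Sigma^i\Tor^{A_{r-1}}_s(\F,\F).
$$
The May spectral sequence \cite{May} for $A_{r-1}$ starts from a polynomial
algebra on classes of homological degree $1$ and internal degrees $2^x-2^y$. So
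the internal degrees of $\Tor^{A_{r-1}}_s(\F,\F)$ belong to $S$.

As an $A_r$-module, $Q_\nu$ is $\Sigma^{1-\nu'}P$ for any integer
$\nu'\equiv\nu\pmod{2^{r+1}}$. Thus $G_s=\Tor_s^{A_r}(\F,Q_\nu)$ is concentrated
in degrees $g$ with $g+\nu\in S+2^j\Z_2$.

The augmentation ideal of $A_r$ is nilpotent, so every graded $A_r$-module has a
minimal free resolution, whether or not it is bounded below. For $Q_\nu$ its
$s$th term is $A_r\otimes G_s$. Tensoring with $E$ gives a free resolution of
$E\otimes Q_\nu$ whose $s$th term is free on $E\otimes G_s$. By (\ref{choice}),
$E\otimes G_s$ is zero in degree $t$. Hence
$\Tor_{s,t}^{A_r}(\F,E\otimes Q_\nu)=0$ for every $r\ge j$. The colimit of these
groups over $r$ is $\Tor_{s,t}(E\otimes Q_\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish} for $\nu\notin\Z$]
Call $E$ \emph{acyclic} if $\Tor_{s,t}(E\otimes Q_\nu)=0$ for all $s$ and $t$.
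Suspensions and direct sums of acyclic modules are acyclic.

Let $F(d)$ be the free unstable module on a class of degree $d$, and let $\Phi$
be the exact functor that doubles degrees. For $d\ge1$ the operation $\Sq_0$
gives an exact sequence $0\to\Phi F(d)\to F(d)\to\Sigma F(d-1)\to0$
\cite[Chapter 1]{Sch}. Applying $\Phi^j$, we obtain
$$
0\to\Phi^{j+1}F(d)\to\Phi^jF(d)\to\Sigma^{2^j}\Phi^jF(d-1)\to0 .
$$
We show by induction on $d$ that $\Phi^jF(d)$ is acyclic for all $j\ge0$. The
group
$$
\Tor_{s,t}(\Phi^jF(d)\otimes Q_\nu)
$$
is independent of $j$. For $d=0$ this holds because $\Phi^jF(0)=\F$, and for
$d\ge1$ it follows from the exact sequence and the inductive hypothesis. But the
group is zero for large $j$, by Lemma \ref{digits}. This completes the
induction.

Any unstable module $K$ is a quotient of a sum of modules $F(d)$, with unstable
kernel $K'$. Hence $\Tor_{0,t}(K\otimes Q_\nu)=0$, and
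$$
\Tor_{s,t}(K\otimes Q_\nu)\cong\Tor_{s-1,t}(K'\otimes Q_\nu)
$$
for $s\ge1$. Induction on $s$, for all unstable modules at once, shows that $K$
is acyclic.
\end{proof}

\section{Appendix}

The passage from part (i) to part (ii) of Theorem \ref{main} uses a known fact;
compare \cite{JT} and \cite{K}. We supply a proof in the form required.

\begin{prop}\label{odd}
Let $n$ be odd and $k\le\Span S^n$. If $\xi$ is stably isomorphic to
$\xi'=\zeta\oplus\R^k$, where $\dim\zeta=n-k$, then $\xi$ has $k$ linearly
independent sections.
\end{prop}

\begin{proof}
Stably isomorphic bundles of dimension $n+1$ on $M$ are isomorphic. So $\xi$ and
$\xi'$ are the orthogonal complements of two unit sections $\sigma$ and
$\sigma'$ of $\xi'\oplus\R$, with $\sigma'$ the standard one. The complement of
an open disc in $M$ has the homotopy type of an $(n-1)$-dimensional complex.
After a homotopy we may therefore assume that $\sigma=\sigma'$ outside a disc
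$D$.

Trivialize $\zeta$ over $D$. Then $\sigma$ defines a map $D/\partial D\to S^n$,
of degree $j$ say. It follows that $\xi$ is obtained from $\xi'$ by the action
of $j[\tau S^n]\in\pi_n(B{\rm O}(n))$, defined by the pinch map
$M\to M\vee S^n$. As $k\le\Span S^n$, this element is the image of some
$\omega\in\pi_n(B{\rm O}(n-k))$. Acting on $\zeta$ by $\omega$ gives a bundle
$\zeta'$ with $\xi\cong\zeta'\oplus\R^k$.
\end{proof}

\end{document}
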